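# Geodesics and stability in Hofer's geometry: a proof by averaging

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lalonde and McDuff gave necessary conditions for a path of Hamiltonian diffeomorphisms to be a geodesic, and to be a stable geodesic, in Hofer's metric. We derive both from one variation, which moves the Hamiltonian towards its time average. The characterization of geodesics is proved in full, including its converse. The stability condition, as originally stated, is false in two degenerate situations. We prove a corrected statement, and give examples in dimensions 2 and 4 showing that both corrections are needed.

## 1. Introduction

Let $(M,\omega)$ be a connected symplectic manifold without boundary. A smooth compactly supported Hamiltonian $H_t$, $t\in[0,1]$, generates a path $\gamma=\{\phi_t\}$ in $\mathrm{Ham}^c(M)$, with the convention $\omega(X_H,\cdot)=dH$. Hofer [H] measured such a path by
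$$\mathcal L(\gamma)=\int_0^1\operatorname{osc}H_t\,dt,\qquad \operatorname{osc}f=\max f-\min f .$$
The critical paths of $\mathcal L$ were studied by Bialy and Polterovich [BP] on $\mathbf R^{2n}$, by Ustilovsky [U] under non-degeneracy assumptions, and by Lalonde and McDuff [LM1, LM2] in general. Polterovich's book [P] gives an account of the subject.

This paper concerns the two principal results of [LM1], Theorems 1.3 and 1.6. No result of these earlier works is used in our proofs.

### 1.1 Geodesics

We keep the definitions of [LM1]. Paths with given endpoints carry the $C^\infty$-topology, and a path is *regular* if no $H_t$ is constant. A regular path $\{\phi_t\}_{t\in I}$ is a **geodesic** if each $s\in I$ has a closed interval neighbourhood in $I$ over which the path, rescaled to $[0,1]$, is a local minimum of $\mathcal L$. A geodesic on $[0,1]$ is **stable** if the whole path is a local minimum.

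A **fixed minimum** is a point at which every $H_t$ attains its minimum. Fixed maxima are defined in the same way.

**Theorem 1.1.** *A regular path is a geodesic if and only if each $s\in I$ has a neighbourhood in $I$ over which the Hamiltonian has a fixed minimum and a fixed maximum.*

This is [LM1, Theorem 1.3]. Necessity is proved there, and sufficiency is proved in [LM2] by non-squeezing.

### 1.2 Stability: necessary conditions

At a fixed extremum $q$, let $B_t$ be the Hessian of $H_t$, and define $A_t$ by $\omega(A_tu,w)=B_t(u,w)$. The trajectories of the linearized flow are the solutions of $\dot\alpha=A_t\alpha$ in $T_qM$. Theorem 1.6 of [LM1] asserts that a stable geodesic has fixed extrema of both kinds, and also the following.

> **(S)** If $\dim M=2$, or if the fixed extrema are finite in number, then at some fixed minimum and some fixed maximum no non-constant trajectory closes up at a time $\tau\in(0,1)$.

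Statement (S) is false as it stands, so we cannot prove it verbatim. To correct it, call a trajectory with $\alpha(\tau)=\alpha(0)$ **terminal** if on $[0,\tau]$ it differs by a constant vector from a trajectory which is at rest throughout $[\tau,1]$.

**Theorem 1.2.** *A stable geodesic has a fixed minimum and a fixed maximum. Suppose also that one of the following holds:*

1. *$\dim M=2$;*
2. *the mean Hessian $\int_0^1B_t\,dt$ is non-degenerate at each fixed extremum;*
3. *$H$ is autonomous and attains its extreme values at finitely many points.*

*Then at some fixed minimum and some fixed maximum, every trajectory which closes up at a time $\tau\in(0,1)$ is terminal.*

Terminal trajectories are constant unless some non-constant trajectory stops for good before time 1. That cannot happen if $B_1$ is non-degenerate, or if $B_t$ is constant or analytic in $t$. In these cases we obtain exactly the conclusion of (S).

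Theorem 1.2 differs from (S) in two ways: it allows terminal trajectories, and above dimension 2 it asks for more than finiteness. Neither change can be dropped.

**Proposition 1.3.**

(a) *Every symplectic surface carries a stable geodesic with a unique fixed minimum, at which the linearized flow makes a full turn during $[0,\frac12]$ and is then at rest.*

(b) *Every symplectic 4-manifold carries a stable geodesic with a unique fixed maximum and a unique fixed minimum, such that the linearized flow at the minimum is $(u,w)\mapsto(e^{3\pi it}u,w)$ on $\mathbf C^2$.*

In (b) there are non-terminal trajectories which close up at time $\frac23$. The application to $S^2$ in [LM1, §5] is not affected by either example: see Remark 3.3.

Our references are to the arXiv version of [LM1]. We have not been able to consult the one-page erratum published in 1996.

### 1.3 Relation to earlier proofs

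In [LM1], the existence of fixed extrema is proved with a partition of unity. The stability condition is treated by a separate argument in five steps, involving a preliminary deformation, a "scrubbing" motion, a flux calculation and estimates at two linked scales. Ustilovsky's argument follows the extrema of the perturbed Hamiltonians, and so needs every $B_t$ to be non-degenerate.

Here we never locate those extrema. Up to an error $O(\varepsilon^3)$ and a diffeomorphism of $M$, we make the perturbed Hamiltonian the sum of a copy of $(1-\varepsilon)H_t$ and a function independent of time. Both necessary conditions are then read off from that function.

Several ingredients are borrowed.

- Removing time dependence order by order is the classical method of averaging. Moving part of the Hamiltonian from one time to another is the idea of [LM1, §2]; see also [C]. We claim no novelty for the first-order statement, Corollary 2.2.
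- The form $Q$ of §3 is Ustilovsky's second variation, up to sign, rewritten without $B_t^{-1}$. It is related to the dual action of Clarke and Ekeland [E]. Lemma 3.2 is Jacobi's corner argument.
- Section 4 uses a local form of the linking argument of [BR] and [H]. For short paths, stronger minimality results are known [BP, LM2, M].
- The winding number behind Proposition 1.3(b) is analogous to the Euler class obstruction for circle actions in [MT] and [KS].

### 1.4 Organization of the paper

The variation is constructed in §2 and applied to stability in §3. These two sections contain the whole proof of the necessary conditions. Section 4 proves the converse in Theorem 1.1 and Proposition 1.3.

Replacing $(\omega,H)$ by $(-\omega,-H)$ preserves the path and exchanges maxima with minima, so we usually discuss only minima.

## 2. A curve-shortening procedure

This section establishes the one estimate needed for both necessary conditions. A dot denotes $\partial/\partial t$, a bar denotes the average over $t\in[0,1]$, and vector fields act on functions as derivations.

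Let $V_t$ be any smooth compactly supported time-dependent vector field on $M$. It need not be Hamiltonian. Put
$$U=\overline{H-VH},\qquad R_t=\int_0^t(U-H_s+V_sH_s)\,ds,$$
$$T_t=V_tH_t-\tfrac12V_t^2H_t+\tfrac12X_{R_t}\dot R_t,\qquad W=\overline T .$$

**Lemma 2.1.** *There is a smooth family of paths $\gamma_\varepsilon$ with fixed endpoints, and with $\gamma_0=\gamma$, such that as $\varepsilon\downarrow0$*
$$\mathcal L(\gamma_\varepsilon)\le(1-\varepsilon)\mathcal L(\gamma)+\varepsilon\operatorname{osc}(U+\varepsilon W)+O(\varepsilon^3).$$

**Proof.** Set $S_t=\int_0^t(W-T_s)\,ds$ and $G_t=\varepsilon R_t+\varepsilon^2S_t$. By the definitions of $U$ and $W$, we have $G_0=G_1=0$. For fixed $t$, let $\Phi^s_t$ be the time-$s$ flow of $G_t$, and put $\psi_t=\Phi_t^1$. Then $\gamma_\varepsilon=\{\psi_t\circ\phi_t\}$ has the same endpoints as $\gamma$.

The vector field $(d\Phi^s_t)^{-1}\partial_t\Phi^s_t$ vanishes at $s=0$, and its $s$-derivative is $(\Phi_t^s)^*X_{\dot G_t}=X_{\dot G_t\circ\Phi^s_t}$. Hence $\gamma_\varepsilon$ is generated by the function $K_t$ given by
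$$K_t\circ\psi_t=H_t+\int_0^1\dot G_t\circ\Phi^s_t\,ds=H_t+\dot G_t+\tfrac12X_{G_t}\dot G_t+O(\varepsilon^3).$$
Substituting for $G_t$ gives
$$K_t\circ\psi_t=H_t+\varepsilon(U-H_t+V_tH_t)+\varepsilon^2\big(W-V_tH_t+\tfrac12V_t^2H_t\big)+O(\varepsilon^3).$$
Let $\theta_t$ be the time-$\varepsilon$ flow of $V_t$, again for fixed $t$. Then $H_t\circ\theta_t=H_t+\varepsilon V_tH_t+\frac12\varepsilon^2V_t^2H_t+O(\varepsilon^3)$. Therefore
$$K_t\circ\psi_t=(1-\varepsilon)\,H_t\circ\theta_t+\varepsilon(U+\varepsilon W)+O(\varepsilon^3),$$
uniformly on $M\times[0,1]$. Oscillation is subadditive and invariant under diffeomorphisms, so the lemma follows on integrating over $t$. $\square$

**Corollary 2.2.** *A local minimum $\gamma$ of $\mathcal L$ has fixed minima and fixed maxima. They are exactly the minima and maxima of $\overline H$, and $\mathcal L(\gamma)=\operatorname{osc}\overline H$.*

**Proof.** Take $V=0$, so that $U=\overline H$. Since $\mathcal L(\gamma)\le\mathcal L(\gamma_\varepsilon)$ for small $\varepsilon$, the lemma gives $\mathcal L(\gamma)\le\operatorname{osc}\overline H$. Thus, for any minimum $p$ and maximum $P$ of $\overline H$,
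$$\int_0^1\operatorname{osc}H_t\,dt\le\int_0^1\big(H_t(P)-H_t(p)\big)\,dt .$$
The integrands are continuous and satisfy the opposite inequality, so they are equal for all $t$. Hence $p$ and $P$ are fixed extrema. Conversely, a fixed extremum is clearly an extremum of $\overline H$. $\square$

This proves necessity in Theorem 1.1 and the first assertion of Theorem 1.2.

## 3. Geodesics and stability

We now choose $V$ so as to use the second-order term in Lemma 2.1. At a fixed minimum $p$, define
$$\mathcal V_p=\Big\{v\in L^2([0,1],T_pM):\int_0^1A_tv\,dt=0\Big\},\qquad g_v(t)=\int_0^tA_sv(s)\,ds,$$
$$Q_p(v,w)=\int_0^1B_t(w,\,g_v-v)\,dt,\qquad Q_p(v)=Q_p(v,v).$$
The form $Q_p$ is symmetric on $\mathcal V_p$. Indeed, $B_t(w,g_v)=\omega(\dot g_w,g_v)$, and we may integrate by parts because $g_v$ and $g_w$ vanish at both ends.

**Proposition 3.1.** *Let $\gamma$ be a stable geodesic. Assume that $\overline B$ is non-degenerate at every fixed minimum, or that $H$ is autonomous with finitely many minima. Then $Q_p\le0$ at some fixed minimum $p$.*

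**Proof.** The fixed minima are the minima of $\overline H$. They are finite in number, since in the first case they are isolated and lie in the compact support of $\overline H$. Call them $p_i$, and suppose that for each $i$ some $v_i\in\mathcal V_{p_i}$ has $Q_{p_i}(v_i)>0$. As $\mathcal V_{p_i}$ is closed and of finite codimension in $L^2$, we may take $v_i$ smooth.

Choose small disjoint closed coordinate balls about the $p_i$ which contain no maximum of $\overline H$. Let $V_t$ be the constant field $v_i(t)$ in the $i$th ball, multiplied by a cutoff function equal to 1 near $p_i$, and let it vanish elsewhere.

We first arrange that $U$ and $\overline H$ have the same extreme values, attained at the same points. The function $f=\overline{VH}=\overline H-U$ is supported in the balls and satisfies
$$f(p_i)=0,\qquad df(p_i)=\int_0^1B_t(v_i,\cdot)\,dt=0 .$$
So $f=O(|x-p_i|^2)$. In the non-degenerate case we may therefore multiply $V$ by a small positive constant to obtain
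$$|f|\le\tfrac12(\overline H-\min\overline H),\qquad |f|\le\tfrac12(\max\overline H-\overline H),$$
which suffices. In the autonomous case, $\overline{v_i}$ lies in the kernel of $B$, so subtracting it from $v_i$ does not change $Q_{p_i}(v_i)$. After this subtraction $f=0$.

Next we evaluate $W$ at the extrema of $U$, where $dU$ and all $dH_t$ vanish. Near a maximum $V=0$, so at the maximum $d\dot R_t=0$ and $W=0$. At $p_i$ we have
$$V_tH_t=0,\qquad V_t^2H_t=B_t(v_i,v_i),\qquad d\dot R_t=B_t(v_i,\cdot),\qquad X_{R_t}=g_{v_i}(t).$$
Hence $W(p_i)=\frac12Q_{p_i}(v_i)$. Let $c>0$ be the least of these numbers.

To first order in $\varepsilon$, the extreme values of $U+\varepsilon W$ depend only on the values of $W$ at the extrema of $U$. Since $\operatorname{osc}U=\mathcal L(\gamma)$, we get
$$\operatorname{osc}(U+\varepsilon W)=\mathcal L(\gamma)-c\varepsilon+o(\varepsilon).$$
Lemma 2.1 now gives $\mathcal L(\gamma_\varepsilon)\le\mathcal L(\gamma)-c\varepsilon^2+o(\varepsilon^2)$, contradicting stability. $\square$

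**Lemma 3.2.** *If $Q_p\le0$, then every trajectory $\alpha$ at $p$ which closes up at a time $\tau\in(0,1)$ is terminal.*

**Proof.** Let $v$ equal $\alpha$ on $[0,\tau]$ and $0$ afterwards. Then $g_v$ equals $\alpha-\alpha(0)$ on $[0,\tau]$ and $0$ afterwards. So $v\in\mathcal V_p$, and
$$Q_p(v)=-\int_0^\tau\omega(\dot\alpha,\alpha(0))\,dt=0 .$$
Because $Q_p$ is semidefinite, $Q_p(v,w)=0$ for all $w\in\mathcal V_p$.

Now $\mathcal V_p$ is the common kernel of the functionals $w\mapsto\int_0^1B_t(w,e)\,dt$ with $e\in T_pM$. Hence there is a vector $e$ such that $\int_0^1B_t(w,g_v-v+e)\,dt=0$ for all $w\in L^2$. This says that $A_t(g_v+e)=A_tv=\dot g_v$ almost everywhere. So $g_v+e$ is a trajectory. It is a translate of $\alpha$ on $[0,\tau]$ and is at rest on $[\tau,1]$. $\square$

**Proof of Theorem 1.2.** By Lemma 3.2 it suffices to find a fixed minimum with $Q_p\le0$. Proposition 3.1 provides one, except when $\dim M=2$ and $\overline B$ has a null vector $e\neq0$ at some fixed minimum $p$.

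In that case $B_t(e,\cdot)=0$ for all $t$, because $B_t\ge0$. Thus $A_t$ takes values in the $\omega$-orthogonal of $e$, which is the line $\mathbf Re$. Then $g_v$ lies in this line too, and $Q_p(v)=-\int_0^1B_t(v,v)\,dt\le0$. $\square$

**Remark 3.3.** On a surface, $Q_p\le0$ implies that the linearized flow turns no ray through more than $2\pi$. This is the form of the theorem used in [LM1, §5].

Indeed, suppose some ray turns further. Then for some $\lambda\in(0,1)$ the largest turning angle of the time-1 map $L$ of $\lambda A_t$ is exactly $2\pi$. At a unit vector $x$ realizing this maximum, the induced circle map has derivative $|Lx|^{-2}=1$, so $Lx=x$. The solution of $\dot\alpha=\lambda A_t\alpha$ starting at $x$ is therefore a non-constant loop, and
$$Q_p(\lambda\alpha)=\lambda(1-\lambda)\int_0^1B_t(\alpha,\alpha)\,dt>0 .$$

## 4. Some stable paths

This section gives a criterion for stability, from which we deduce both the converse in Theorem 1.1 and the two examples.

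Near a fixed minimum $p$, use a Darboux chart in $\mathbf C^n$ centred at $p$, with $\omega=-\sum d(\operatorname{Re}z_j)\wedge d(\operatorname{Im}z_j)$. The flow of $\pi|z|^2$ is then $z\mapsto e^{2\pi it}z$. Write $h_t=H_t-H_t(p)$.

Let $E$ be the Sobolev space $H^1(\mathbf R/\mathbf Z,\mathbf C^n)$. For $x=\sum x_ke^{2\pi ikt}\in E$ put
$$a(x)=\tfrac12\int_0^1\operatorname{Im}(\bar x\cdot\dot x)\,dt=\pi\sum_k k|x_k|^2 ,$$
where $\bar x$ is the complex conjugate. This is minus the integral of $\omega$ over a disc spanning $x$. We write $E_{\ge k}$ and $E_{\le0}$ for the closed subspaces spanned by the indicated Fourier modes.

A path near $\gamma$ with the same endpoints has the form $\{\psi_t\circ\phi_t\}$, where $\psi$ is a loop based at the identity and close to it. For a loop $x$ in $M$, write $\psi x$ for the loop $t\mapsto\psi_t(x(t))$.

Call $p$ **good** if there is a closed ball $D$ about $p$ in the chart such that, for every $\psi$ close enough to the identity, some $x\in E$ with values in $D$ satisfies
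$$\int_0^1h_t(x)\,dt\le a(x),\qquad a(\psi x)\le0. \tag{4.1}$$
A fixed maximum is good if it is a good minimum for $(-\omega,-H)$.

**Lemma 4.1.** *A path with a good minimum $p$ and a good maximum $P$ is a local minimum of $\mathcal L$.*

**Proof.** Let $F_t$ generate $\psi_t$, so that $K_t=F_t+H_t\circ\psi_t^{-1}$ generates the perturbed path. Fix a compact set containing the two balls and a path from $p$ to $P$. For a smooth loop $x$ in this set, let $y=\psi x$. Let $C$ be the thin cylinder of short Riemannian geodesics from $x(t)$ to $y(t)$, oriented so that $\partial C=y-x$. Put
$$\kappa=\int_0^1F_t(y)\,dt+\int_C\omega .$$
Under a variation of $x$ we have $\delta y=d\psi_t\,\delta x$. Also $\dot y=X_{F_t}+d\psi_t\,\dot x$. Hence
$$\delta\kappa=\int_0^1\big(\omega(X_{F_t},\delta y)+\omega(\delta y,\dot y)-\omega(\delta x,\dot x)\big)\,dt=0 .$$
So $\kappa$ has the same value for all loops in the two balls.

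In the chart at $p$, this reads $\int_0^1F_t(y)\,dt=\kappa+a(y)-a(x)$, an identity which extends to $H^1$ loops by continuity. For the loop in (4.1) it gives
$$\int_0^1\min K_t\,dt\le\int_0^1K_t(y)\,dt=\kappa+a(y)-a(x)+\int_0^1H_t(x)\,dt\le\kappa+\int_0^1H_t(p)\,dt .$$
Reversing the signs of $\omega$, $H$ and $F$ reverses that of $\kappa$. So the same argument at $P$ gives $\int_0^1\max K_t\,dt\ge\kappa+\int_0^1H_t(P)\,dt$. Subtracting the two inequalities proves the lemma. $\square$

**Lemma 4.2.** *Let $Z$ be a closed complement of $E_{\le0}$ in $E$, and let $0<\delta\le r$ with $r$ small. If $\psi$ is close enough to the identity, there is a continuous map $\xi:\{c\in\mathbf C^n:|c|\le r\}\to Z$ such that $\|\xi(c)\|\le\delta$ and*
$$\psi\big(c+\xi(c)\big)\in E_{\le0}.$$
*In particular, $x=c+\xi(c)$ satisfies $a(\psi x)\le0$.*

**Proof.** Take $r$ so small that loops with $\|x\|\le2r$ lie in $D$. Put $n_t=\psi_t-\mathrm{id}$ and $N(x)=\psi x-x$. Then $\frac{d}{dt}N(x)=\dot n_t(x)+dn_t(x)\dot x$. So on the ball $\|x\|\le2r$, the norm and the Lipschitz constant of $N$ are bounded by a constant times $\|n\|_{C^2(D\times[0,1])}$.

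Let $\Pi$ be the projection onto $Z$ along $E_{\le0}$. The required condition is $\xi=-\Pi N(c+\xi)$. For $\psi$ close to the identity, the right side is a contraction of the $\delta$-ball in $Z$, uniformly in $c$. Its fixed point depends continuously on $c$. $\square$

**Lemma 4.3.** *The fixed minimum $p$ is good if, near $p$, one of the following holds:*

(i) *$h_t(z)\le\pi|z|^2$;*

(ii) *$n=1$ and $h_t(z)=\pi\dot b(t)|z|^2$, where $b$ is smooth and non-decreasing, $b(0)=0$ and $b(1)=1$;*

(iii) *$n=2$ and $h_t(u,w)=\frac{3\pi}2\,|u-e^{2\pi it}w^2|^2$.*

**Proof.** In each case we apply Lemma 4.2 and check the first inequality in (4.1).

(i) Take $Z=E_{\ge1}$ and $c=0$. Then $\int_0^1h_t(x)\,dt\le\pi\sum_{k\ge1}|x_k|^2\le a(x)$.

(ii) Here $E$ is a Banach algebra, with closed subalgebras $E_{\le0}$ and $E_{\ge0}$. Write $2\pi i(b(t)-t)=f_-+f_+$ with $f_-\in E_{\le0}$ and $f_+\in E_{\ge1}$, as in the Wiener–Hopf factorization. The space
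$$Z=e^{2\pi ib}E_{\ge0}=e^{f_-}E_{\ge1}$$
is a closed complement of $e^{f_-}E_{\le0}=E_{\le0}$. Take $c=0$. Then $x=e^{2\pi ib}\zeta$ with $\zeta\in E_{\ge0}$, and
$$a(x)=a(\zeta)+\pi\int_0^1\dot b\,|\zeta|^2\,dt\ge\int_0^1h_t(x)\,dt .$$

(iii) Take $Z=E_{\ge1}$, $\delta<r^2$, and $c=(0,\sigma)$ with $|\sigma|\le r$. The resulting loop $x=(u,w)$ has the form
$$u=u_1(\sigma)e^{2\pi it}+u',\qquad w=\sigma+w',$$
where $u'$ has only modes $k\ge2$ and $w'$ has only modes $k\ge1$.

The function $u_1$ is continuous and $|u_1|\le\delta<r^2$. So $\sigma^2-u_1(\sigma)$ has winding number 2 on the circle $|\sigma|=r$, and must vanish somewhere inside it. Choose such a $\sigma$. Then
$$u-e^{2\pi it}w^2=u'-e^{2\pi it}(w+\sigma)w' .$$
For small $r$ we have $|w+\sigma|\le\frac13$. The Cauchy–Schwarz inequality then gives
$$h_t(x)\le\tfrac{3\pi}2\big(\tfrac12+\tfrac19\big)\big(2|u'|^2+|w'|^2\big)\le\pi\big(2|u'|^2+|w'|^2\big).$$
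The integral of the right side is at most $a(x)$. $\square$

**Proof of sufficiency in Theorem 1.1.** Let $p$ and $P$ be a fixed minimum and a fixed maximum over a compact neighbourhood of $s$. In Darboux charts at these points, $H_t-H_t(p)$ and $H_t(P)-H_t$ are bounded by $C|z|^2$ for some $C>0$.

Restrict to a neighbourhood of $s$ of length $\ell\le\pi/C$ and rescale it to $[0,1]$. This multiplies the Hamiltonian by $\ell$. Both extrema are now good by Lemma 4.3(i), and Lemma 4.1 applies. $\square$

**Proof of Proposition 1.3.** For (a), take $h_t$ as in Lemma 4.3(ii), with $b=1$ on $[\frac12,1]$. For (b), take $h_t$ as in Lemma 4.3(iii).

Choose disjoint Darboux charts centred at points $p$ and $P$. In them choose cutoff functions $\chi_p$ and $\chi_P$, with values in $[0,1]$ and equal to 1 near the centres. Make their supports so small that $h_t<1$ on the first and $\pi|z|^2<1$ on the second. Set
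$$H_t=\chi_P\,(1-\pi|z|^2)-\chi_p\,(1-h_t).$$
Each $H_t$ has maximum $1$, attained only at $P$, and minimum $-1$, attained at $p$. In both cases the origin is the only common zero of the functions $h_t$, so $p$ is the only fixed minimum.

The path is regular, and hence is a geodesic by Theorem 1.1. Both extrema are good by Lemma 4.3, so it is stable by Lemma 4.1. The linearized flow at $p$ is $z\mapsto e^{2\pi ib(t)}z$ in case (a). In case (b) the quadratic part of $h_t$ is $\frac{3\pi}2|u|^2$, whose flow is $(u,w)\mapsto(e^{3\pi it}u,w)$. $\square$

**Remark 4.4.** The examples locate two gaps in [LM1, §4.2]. Step 2 there infers from a closed trajectory that some ray makes more than a full turn, and this fails in (a). Step 4 needs a lower bound of order $\delta^2$ for the Hamiltonian on an annulus of radius comparable to $\delta$. This is unavailable in (b), where $\overline h(0,w)=\frac{3\pi}2|w|^4$.
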